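# A universal Cauchy kernel for slice-regular functions on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perotti proved a Cauchy formula for quaternionic slice-regular functions on boundaries without axial symmetry. It uses the boundary values of $f$ and of a second function, obtained from a primitive of $f$ on an axially symmetric neighbourhood. We give an explicit rational kernel, independent of the domain, that reproduces $f$ from the boundary values of $f$ alone. No symmetric neighbourhood and no topological hypothesis are needed. The formula extends to all paravector spaces $\mathbb R^{m+1}$ with $m\ge3$, including the octonions. We also show that the order of the kernel's singularity on the real axis is optimal, that no such kernel is slice-regular, and that no such kernel exists for $m=2$.

## 1. Introduction

### Known results

In the planar Cauchy formula the domain is arbitrary, the kernel does not depend on the domain, and the only data are the boundary values of the function. We seek a formula with these three properties for slice-regular functions [7, 8], with integration over the boundary hypersurface.

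The formulas of Gentili–Struppa [7] and Colombo–Gentili–Sabadini [2] integrate over a curve in one complex slice. The following formulas over hypersurfaces are known.

- The volume formulas of Cullen [3] and Ghiloni–Perotti [9] need an axially symmetric boundary. So does the local volume formula of Gentili–Stoppato [6, §11]. Recent versions for partial-slice monogenic functions assume the corresponding symmetry [12].
- Bisi and Winkelmann [1, §7] give a Poisson-type formula on round 3-spheres, with a measure that depends on the sphere.
- The formula of Laville–Ramadanoff [14] for holomorphic Cliffordian functions needs boundary values of derivatives of $f$.
- The formula of González-Cervantes and González-Campos [11] applies to smooth domains away from the real axis. It contains an integral of $f$ over the interior.

The closest result, and to my knowledge the best one for non-symmetric boundaries, is due to Perotti [18, Theorem 12 of the arXiv version]. Let $f$ be slice-regular on an axially symmetric open set $\Omega_D\subset\mathbb H$, where every component of $D\subset\mathbb C$ is simply connected. Let $U\Subset\Omega_D$ have rectifiable boundary. Then, with explicit 3-forms $K_1,K_2$,

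$$f(x)=\int_{\partial U}\big(K_1(x,y)f(y)+K_2(x,y)\,\mathcal Sf(y)\big),\qquad x\in U. \tag{1}$$

Here $\mathcal Sf$ is the spherical derivative of a slice primitive of $f$. Its presence is described in [18] as an unavoidable aspect of the formula. Without the topological hypothesis, $\mathcal Sf$ need not be single-valued. For example, if $f(x)=x(1+x^2)^{-1}$, it changes by $\pi/|\operatorname{Im}x|$ along a small loop around $i$ in $\mathbb C$.

### The new formula in the quaternions

For $y\in\mathbb H\setminus\mathbb R$ and $q\in\mathbb H$, let $q_\parallel$ be the orthogonal projection of $q$ on the plane spanned by $1$ and $y$, and let $q_\perp=q-q_\parallel$. Put $\Delta=y^2-2\operatorname{Re}(x)\,y+|x|^2$ and

$$K(x,y;\nu)=\frac1{4\pi^2}\,\frac{(\bar y-\bar x)\,\Delta}{|\operatorname{Im}y|^2\,|y-x|^6}\Big(\bar\Delta\,\nu_\parallel-2\operatorname{Im}(y)\,\nu_\perp x_\perp\Big). \tag{2}$$

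**Theorem 1.** *Let $U\subset\mathbb H$ be a bounded open set whose boundary has finite 3-dimensional Hausdorff measure and meets $\mathbb R$ in a set of length zero. Let $\nu$ be the outer unit normal. Let $f$ be continuous on $\overline U$. Suppose that near each point of $U\setminus\mathbb R$ it is induced by a holomorphic stem function, as in (4) below. Then*

$$\int_{\partial U}K(x,y;\nu(y))\,f(y)\,dS(y)=\begin{cases}f(x),&x\in U,\\0,&x\notin\overline U.\end{cases} \tag{3}$$

*The integral converges absolutely if $U$ is convex or has $C^{1,\gamma}$ boundary for some $\gamma>0$. In general it is a principal value at the real axis.*

This is a special case of Theorem 2, which also removes the condition on $\partial U\cap\mathbb R$. It improves on (1) in four ways.

1. The complementary function $\mathcal Sf$ is eliminated.
2. There is no topological hypothesis.
3. The function need not extend beyond $\overline U$, and in particular need not extend to an axially symmetric set.
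4. The formula holds in every dimension $m+1\ge4$, for Clifford algebras and octonions as well as quaternions.

In exchange, (2) has a singularity of order two on the real axis, whereas the singularities of the two terms of (1) cancel. Theorem 3 shows that this is forced.

The model for the construction is the Bochner–Martinelli kernel, applied to the complex structure on $\mathbb H\setminus\mathbb R$ studied by Gentili, Salamon and Stoppato [10]. The operators $P_\pm$ below come from the representation formula [2]. The bilinear map $\Lambda$ is modelled on the symbol of Penrose's twistor operator. Apart from standard theorems of real and complex analysis, the proofs are self-contained.

## 2. Setting and main results

Let $m\ge2$ and $n=m-1$. Let $V\ne0$ be a finite-dimensional Euclidean space with orthogonal operators $e_1,\dots,e_m$ satisfying $e_ie_j+e_je_i=-2\delta_{ij}$. Let $M\cong\mathbb R^{m+1}$ be the space with orthonormal basis $e_0=1,e_1,\dots,e_m$. Products of elements of $M$ are compositions of operators on $V$. With the usual conjugation, $y\bar y=|y|^2$ and $|yv|=|y||v|$ for $y\in M$, $v\in V$.

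Letting the $e_j$ act by left multiplication gives the following examples:

- $M=V=\mathbb H$, with $m=3$;
- the paravectors $M$ in the Clifford algebra $V=\mathbb R_{0,m}$;
- $M=V=\mathbb O$, with $m=7$, and more generally the hypercomplex subspaces of real alternative $*$-algebras [17].

Let $\mathbb S$ be the unit sphere of $\operatorname{span}(e_1,\dots,e_m)$, with area element $dJ$ and total area $|\mathbb S|$. We always write $y\notin\mathbb R$ as

$$y=\alpha+\beta J,\qquad \beta>0,\quad J\in\mathbb S.$$

For $q\in M$, let $q_\parallel$ be its projection on $\mathbb C_J=\operatorname{span}(1,J)$, and let $q_\perp=q-q_\parallel\in T_J\mathbb S$. For $w\in\mathbb C$, put $w_J=\operatorname{Re}w+J\operatorname{Im}w$.

**The functions.** For open $U\subset M$, let $\mathcal A(U)$ be the space of continuous $f:\overline U\to V$ such that, near each point of $U\setminus\mathbb R$,

$$f(\alpha+\beta J)=F_1(\alpha,\beta)+JF_2(\alpha,\beta),\qquad \partial_\alpha F_1=\partial_\beta F_2,\quad \partial_\beta F_1=-\partial_\alpha F_2, \tag{4}$$

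with $V$-valued $C^1$ functions $F_1,F_2$.

This class contains the restrictions of all slice-regular functions in the sense of [8, 18]. It also contains the restrictions of Gentili–Struppa slice-regular functions on arbitrary slice domains of $\mathbb H$. Indeed, each of these agrees locally with a slice-regular function on a symmetric slice domain [5, Theorem 3.2], although it need not extend to a symmetric set [4].

**The kernel.** Let $m\ge3$. Put

$$c_m=\frac1{\pi|\mathbb S|},\qquad \Delta=y^2-2\operatorname{Re}(x)\,y+|x|^2\in\mathbb C_J,\qquad \Lambda(u,u')=\frac{n\langle u,u'\rangle+uu'}{n-1}.$$

For $y\notin\mathbb R\cup\{x\}$ and $\nu\in M$, define

$$K(x,y;\nu)=c_m\,\frac{|\Delta|^{m-3}\,(\bar y-\bar x)\,\Delta}{\beta^{m-1}\,|y-x|^{2m}}\Big(\bar\Delta\,\nu_\parallel+2\beta J\,\Lambda(x_\perp,\nu_\perp)\Big). \tag{5}$$

The kernel is $C^1$, because $|\Delta|^{m-3}\Delta$ is a $C^1$ function of $\Delta$. It is rational when $m$ is odd. For $m=3$ and imaginary $u,u'$ we have $\Lambda(u,u')=-u'u$, which gives (2).

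**The boundary.** Let $U$ be bounded and open with $\mathcal H^m(\partial U)<\infty$, and write $dS=d\mathcal H^m$. Such a set has finite perimeter (see Lemma 8). We let $\nu$ be the measure-theoretic outer normal on the reduced boundary, and put $\nu=0$ on the rest of $\partial U$. For a Lipschitz domain this is the usual normal almost everywhere.

Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Put $\psi_\varepsilon(y)=\psi(\beta/\varepsilon)$. Principal values are taken with this cutoff. For $t\in\mathbb R$, put

$$\omega_\varepsilon(t)=-\frac1{|\mathbb S|}\int_1^2\psi'(\lambda)\int_{\mathbb S}\mathbf 1_U(t+\varepsilon\lambda J)\,J\,dJ\,d\lambda .$$

This vector depends neither on $f$ nor on $x$, and $|\omega_\varepsilon|\le1$.

**Theorem 2 (Cauchy formula).** *Let $m\ge3$, and let $U\subset M$ be bounded and open with $\mathcal H^m(\partial U)<\infty$. For $f\in\mathcal A(U)$ and $x\notin\partial U$,*

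$$\mathbf 1_U(x)f(x)=\lim_{\varepsilon\to0}\left[\int_{\partial U}\psi_\varepsilon(y)K(x,y;\nu)f(y)\,dS+\frac1\pi\int_{\partial U\cap\mathbb R}(t-x)^{-1}\omega_\varepsilon(t)f(t)\,dt\right]. \tag{6}$$

*The line integral vanishes if $\partial U\cap\mathbb R$ has length zero. Moreover:*

*(i) If $U$ is convex or has $C^{1,\gamma}$ boundary with $\gamma>0$, the surface integral converges absolutely without the cutoff, and $\omega_\varepsilon$ converges almost everywhere. The limit can therefore be taken inside both integrals. In the $C^{1,\gamma}$ case, $\omega_\varepsilon\to\kappa_m\nu$ almost everywhere on $\partial U\cap\mathbb R$, where*

$$\kappa_m=|\mathbb S|^{-1}\int_{\mathbb S}\max(\langle J,e_1\rangle,0)\,dJ,\qquad \kappa_3=\tfrac14 .$$

*(ii) For every $U$ as above, almost every translate of $U$ has an absolutely convergent surface integral and no line integral.*

To state the sharpness results, let $m\ge2$ and $x\notin\mathbb R$. A *universal kernel at $x$* is a function $L(y;\nu)\in\operatorname{End}_{\mathbb R}V$, linear in $\nu$ and continuous in $y\in M\setminus(\mathbb R\cup\{x\})$, such that

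$$\int_{\partial U}L(y;\nu)f(y)\,dS=f(x)$$

for all polynomials $f(y)=\sum y^kv_k$ and all bounded Lipschitz open sets $U\ni x$ with $\overline U\cap\mathbb R=\emptyset$.

**Theorem 3 (sharpness).**

*(a) Every universal kernel satisfies $\limsup_{y\to t}\beta^{m-1}\|L(y;\cdot)\|>0$ for almost every $t\in\mathbb R$. Thus the exponent of $\beta$ in (5) is optimal.*

*(b) Let $L$ be a universal kernel at $x$ with $\beta^{m-1}L$ bounded near some real point. Then there are a bounded convex open set $U$ with $x\notin\overline U$ and a constant $f$ such that $\int_{\partial U}\psi_\varepsilon Lf\,dS$ does not tend to $0$. Thus no kernel of optimal growth dispenses with the correction term in (6).*

*(c) There is no family $(L_x)_{x\notin\mathbb R}$ of universal kernels such that each map $x\mapsto L_x(y;\nu)v$ is a slice function off the sphere $\alpha+\beta\mathbb S$. In particular, no such family is slice-regular in $x$.*

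*(d) For $m=2$ there is no universal kernel.*

## 3. Properties of the kernel

In this section $m\ge3$. Fix $x=a+bI$ with $b\ge0$ and $I\in\mathbb S$, and write $K(\nu)=K(x,y;\nu)$.

A *field* is a function $Z(y;\nu)$ that is real-linear in $\nu$. Its divergence is $\sum_{\mu=0}^m\partial_{y_\mu}Z(e_\mu)$. In the coordinates $(\alpha,\beta,J)$ we have $dy=\beta^n\,d\alpha\,d\beta\,dJ$ and

$$\operatorname{div}Z=\partial_\alpha Z(1)+\beta^{-n}\partial_\beta\big(\beta^nZ(J)\big)+\beta^{-1}\operatorname{div}_{\mathbb S}Z. \tag{7}$$

Here $\operatorname{div}_{\mathbb S}$ is the divergence on the unit sphere of the restriction of $Z$ to $T_J\mathbb S$.

We will show that the field $Kf$ has zero divergence and has residue $f(x)$ at $x$.

**Lemma 4.** *If $f$ satisfies (4) near $y$, then $\sum_\mu K(e_\mu)\,\partial_{y_\mu}f=0$.*

*Proof.* The sum does not depend on the orthonormal basis. Use $1,J,u_1,\dots,u_n$ with $u_j\in T_J\mathbb S$. By (4), the derivatives of $f$ in these directions are

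$$\partial_\alpha f,\qquad J\partial_\alpha f,\qquad u_jF_2/\beta .$$

Since $K(J)=K(1)J$, the first two terms of the sum cancel. The remaining terms add up to zero because

$$(n-1)\sum_j\Lambda(x_\perp,u_j)u_j=n\,x_\perp+x_\perp\sum_ju_j^2=0.\qquad\square$$

### A decomposition of the kernel

Put $z=a+ib$, $w=\alpha+i\beta$, and

$$s=\langle I,J\rangle,\qquad E=I-sJ,\qquad P_\pm=\tfrac12(1\mp IJ),\qquad \xi_\pm=\alpha\pm\beta I-x\in\mathbb C_I .$$

Then $E$ is the gradient of $s$ on $\mathbb S$, and $x_\perp=bE$. Direct calculation gives

$$P_++P_-=1,\qquad P_\pm J=\pm IP_\pm,\qquad \bar y-\bar x=\bar\xi_+P_++\bar\xi_-P_-, \tag{8}$$

$$|y-x|^2=\tfrac{1+s}2|\xi_+|^2+\tfrac{1-s}2|\xi_-|^2,\qquad \Delta=\big((w-z)(w-\bar z)\big)_J,\qquad |\Delta|=|\xi_+||\xi_-|. \tag{9}$$

Let $r=|y-x|$. Since $|\xi_+|\le|\xi_-|$, we have $|w-z|=|\xi_+|\le r$ and $|\xi_-|\le r+2\beta$. Also $|x_\perp|\le r$ and $\|\Lambda(u,u')\|\le3|u||u'|$. Hence

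$$\|K(\nu)\|\le\frac{c_m}{r^m}\Big[\Big(2+\frac r\beta\Big)^{n}|\nu_\parallel|+6\Big(2+\frac r\beta\Big)^{n-1}|\nu_\perp|\Big]. \tag{10}$$

For $\tau\in\mathbb R$, $J\in\mathbb S$ and $u\in T_J\mathbb S$, define

$$h=(\cosh\tau-s\sinh\tau)^{-1},\qquad \Phi_\pm(\tau,J)=e^{\mp\tau}h^mP_\pm,\qquad Y(u)=\Lambda(E,u).$$

For $w\ne z$ we evaluate these at

$$\tau=\tau(\alpha,\beta)=\log\frac{|w-\bar z|}{|w-z|}.$$

Then $|\xi_\pm|^2=|\Delta|e^{\mp\tau}$, so (9) gives $h=|\Delta|/|y-x|^2$. By (8),

$$G:=h^n(y-x)^{-1}=\xi_+^{-1}\Phi_++\xi_-^{-1}\Phi_-. \tag{11}$$

Since $\tau_\alpha+i\tau_\beta=(\bar w-z)^{-1}-(\bar w-\bar z)^{-1}$, we also have

$$N:=\tau_\alpha+\tau_\beta J=2bJ\bar\Delta^{-1}.$$

Therefore (5) becomes

$$K(\nu)=c_m\,\beta^{-n}\,G\,\big(\nu_\parallel+\beta N\,Y(\nu_\perp)\big). \tag{12}$$

The main step is the following continuity equation on the sphere.

**Lemma 5.** *On $\mathbb R\times\mathbb S$,*

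$$\partial_\tau\Phi_\pm+\operatorname{div}_{\mathbb S}(\Phi_\pm Y)=0.$$

*Consequently $\int_{\mathbb S}\Phi_\pm\,dJ=|\mathbb S|/2$ for all $\tau$.*

*Proof.* Work at a point $J$ with an orthonormal frame $u_1,\dots,u_n$ whose covariant derivatives vanish at $J$. Let $\partial_j$ be the derivative along $u_j$. At this point $\operatorname{div}_{\mathbb S}Z=\sum_j\partial_j(Z(u_j))$, and

$$\partial_jJ=u_j,\qquad \partial_ju_j=-J,\qquad \partial_jE=-\langle E,u_j\rangle J-su_j .$$

Since $E$ and $J$ anticommute,

$$\sum_j\partial_j\langle E,u_j\rangle=-ns,\qquad \sum_j\partial_j(Eu_j)=-JE+ns-nEJ=ns-(n-1)EJ .$$

Using $EJ=IJ+s$, we obtain

$$\operatorname{div}_{\mathbb S}Y=-ns-EJ=-ms-IJ.$$

Next, $u_jEu_j=E-2\langle E,u_j\rangle u_j$. Thus $\sum_ju_jEu_j=(n-2)E$ and $\sum_ju_jY(u_j)=2E$. It follows that

$$\operatorname{div}_{\mathbb S}(JY)=2E+J(-ns-EJ)=E-nsJ=I-msJ .$$

Combining the two divergences gives

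$$\operatorname{div}_{\mathbb S}(P_\pm Y)=\tfrac12\big(-ms-IJ\mp I(I-msJ)\big)=(\pm1-ms)P_\pm .$$

We have $Y(E)=|E|^2=1-s^2$. So for any real function $\phi(\tau,s)$,

$$\partial_\tau(\phi P_\pm)+\operatorname{div}_{\mathbb S}(\phi P_\pm Y)=\big[\phi_\tau+(1-s^2)\phi_s+(\pm1-ms)\phi\big]P_\pm .$$

Differentiating $h^{-1}=\cosh\tau-s\sinh\tau$ shows that $h_\tau+(1-s^2)h_s=sh$. Hence the bracket vanishes for $\phi=e^{\mp\tau}h^m$. This proves the equation.

Integrating the equation over $\mathbb S$ shows that $\int\Phi_\pm\,dJ$ is independent of $\tau$. At $\tau=0$ it equals $\int P_\pm\,dJ=|\mathbb S|/2$. $\square$

**Lemma 6.** *$\operatorname{div}K=0$ on $M\setminus(\mathbb R\cup\{x\})$.*

*Proof.* As $K$ is $C^1$, it suffices to treat the dense set where $w\ne z$. By (7) and (12),

$$c_m^{-1}\beta^n\operatorname{div}K=\partial_\alpha G+(\partial_\beta G)J+\operatorname{div}_{\mathbb S}(GNY).$$

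Put $C_\pm=\xi_\pm^{-1}(\tau_\alpha\pm\tau_\beta I)$, which does not depend on $J$. We have $\Phi_\pm J=\pm I\Phi_\pm$ and $(\partial_\alpha\pm I\partial_\beta)\xi_\pm^{-1}=0$. So (11) gives

$$\partial_\alpha G+(\partial_\beta G)J=\sum_\pm C_\pm\,\partial_\tau\Phi_\pm,\qquad GN=\sum_\pm C_\pm\Phi_\pm .$$

Therefore

$$c_m^{-1}\beta^n\operatorname{div}K=\sum_\pm C_\pm\big(\partial_\tau\Phi_\pm+\operatorname{div}_{\mathbb S}(\Phi_\pm Y)\big),$$

which is zero by Lemma 5. $\square$

**Lemma 7.** *If $f$ is continuous near $x$, then $\int_{\partial B_r(x)}K(\nu)f\,dS\to f(x)$ as $r\to0$.*

*Proof.* It suffices to show, for small $r$, that $\int_{\partial B_r(x)}K(\nu)\,dS=1$ and that $\int_{\partial B_r(x)}\|K(\nu)\|\,dS$ stays bounded.

Suppose $b=0$. Then $h=1$ and $\nu=(y-x)/r\in\mathbb C_J$, so $K(\nu)=c_m\beta^{-n}r^{-1}>0$. With $y=x+re^{J\theta}$, $0<\theta<\pi$, we have $dS=\beta^nr\,d\theta\,dJ$. Both integrals equal $c_m\pi|\mathbb S|=1$.

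Suppose $b>0$ and $r<\rho:=b/2$. On $\partial B_r(x)$ we have $\beta>r$, so (10) gives the required bound.

The closed ball lies in the tube $\{w_J:|w-z|<\rho,\ J\in\mathbb S\}$. By Lemma 6, the flux of $K$ through $\partial B_r(x)$ equals its flux through the boundary of the tube. There $w=z+\rho e^{i\theta}$, and

$$\nu=e^{J\theta},\qquad \xi_+=\rho e^{I\theta},\qquad \xi_-=\rho e^{-I\theta}-2bI,\qquad dS=\beta^n\rho\,d\theta\,dJ .$$

By (11), (12) and Lemma 5, this flux is

$$c_m\int_0^{2\pi}\sum_\pm\xi_\pm^{-1}\rho e^{\pm I\theta}\Big(\int_{\mathbb S}\Phi_\pm\,dJ\Big)d\theta=\frac1{2\pi}\int_0^{2\pi}\Big(1+\frac{\rho e^{-I\theta}}{\rho e^{-I\theta}-2bI}\Big)d\theta=1 .$$

The fraction has mean zero because, for $\rho<2b$, it is a power series in $e^{-I\theta}$ with no constant term. $\square$

## 4. Proof of Theorem 2

We use a standard form of the divergence theorem, and recall its short proof.

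**Lemma 8.** *Let $U$ be bounded and open with $\mathcal H^m(\partial U)<\infty$. Then $U$ has finite perimeter. If a field $Z\in C(\overline U)\cap C^1(U)$ has integrable divergence, then*

$$\int_U\operatorname{div}Z\,dy=\int_{\partial U}Z(\nu)\,dS.$$

*Proof.* For each $k$, cover $\partial U$ by finitely many balls $B_{r_i}(y_i)$ with $y_i\in\partial U$, $r_i<1/k$ and $\sum r_i^m\le C$, where $C$ is independent of $k$. The functions

$$\chi_k=\mathbf 1_U\prod_i\psi(|y-y_i|/r_i)\in C_c^\infty(U)$$

tend to $\mathbf 1_U$ pointwise, and $\int|\nabla\chi_k|$ is bounded. So $U$ has finite perimeter. By De Giorgi's structure theorem [15, Chapter 15], $-\nabla\chi_k\,dy\to\nu\,dS$ weakly as measures on $\overline U$. Now let $k\to\infty$ in $\int\chi_k\operatorname{div}Z=-\int Z(\nabla\chi_k)$. $\square$

### The formula

Let $X(\nu)=K(\nu)f$. By Lemmas 4 and 6, $\operatorname{div}X=0$ on $U\setminus(\mathbb R\cup\{x\})$.

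Choose $r$ with $2r<\operatorname{dist}(x,\partial U)$ and put $\eta(y)=\psi(|y-x|/r)$. Lemma 8, applied to $\psi_\varepsilon\eta X$, gives

$$\int_{\partial U}\psi_\varepsilon X(\nu)\,dS=\int_U\eta\,X(\nabla\psi_\varepsilon)\,dy+\int_U\psi_\varepsilon\,X(\nabla\eta)\,dy . \tag{13}$$

Since $\nabla\psi_\varepsilon=\varepsilon^{-1}\psi'(\beta/\varepsilon)J$ and $K(J)=c_m\beta^{-n}GJ$, the first term on the right is

$$c_m\int_{\mathbb R}\int_1^2\psi'(\lambda)\int_{\mathbb S}(\mathbf 1_U\eta G)(t+\varepsilon\lambda J)\,J\,f(t+\varepsilon\lambda J)\,dJ\,d\lambda\,dt .$$

The function $G=|\Delta|^n|y-x|^{-2n}(y-x)^{-1}$ is continuous on all of $M\setminus\{x\}$. At real $y=t$ we have $\Delta=|t-x|^2$, so $G(t)=(t-x)^{-1}$. Extend $f$ continuously to $M$. By uniform continuity of $\eta G$ and $f$ on compact sets, the term above equals

$$-\frac1\pi\int_{\mathbb R}\eta(t)(t-x)^{-1}\omega_\varepsilon(t)f(t)\,dt+o(1)\qquad(\varepsilon\to0).$$

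If $t\notin\partial U$, then $\omega_\varepsilon(t)=0$ for small $\varepsilon$, because $\int_{\mathbb S}J\,dJ=0$. All the $\omega_\varepsilon$ are supported in one bounded interval. By dominated convergence, we may therefore restrict the last integral to $\partial U\cap\mathbb R$, with a further error $o(1)$. On that set $\eta=1$.

Since $\beta^{-n}$ is locally integrable in $M$, dominated convergence also applies to the second term on the right of (13). So the limit in (6) exists and equals $\int_UX(\nabla\eta)\,dy$. This is $0$ if $x\notin\overline U$. If $x\in U$, it is

$$\int_1^2\psi'(\lambda)\int_{\partial B_{\lambda r}(x)}K(\nu)f\,dS\,d\lambda .$$

The limit in (6) does not depend on $r$. Letting $r\to0$ and using Lemma 7 proves (6).

### Absolute convergence in (i)

By (10), it suffices to prove

$$\int_{\partial U}\big(\beta^{-n}|\nu_\parallel|+\beta^{1-n}\big)\,dS<\infty. \tag{14}$$

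In both cases $\partial U$ is Lipschitz. The set $\partial U\cap\{\beta<\delta\}$ is covered by $O(1/\delta)$ balls of radius $2\delta$, so it has area $O(\delta^n)$. A dyadic sum then shows that $\beta^{1-n}$ is integrable. For the other term we use

$$|\nu_\parallel|\le|\langle\nu,1\rangle|+|\langle\nu,J\rangle| .$$

*Convex case.* Consider the maps $y\mapsto(\beta,J)$ and $y\mapsto(\alpha,J)$ from $\partial U\setminus\mathbb R$ to $\mathbb R\times\mathbb S$. They have bounded images. Their Jacobians are $\beta^{-n}|\langle\nu,1\rangle|$ and $\beta^{-n}|\langle\nu,J\rangle|$, respectively.

Each fibre of either map lies on a straight line. The Jacobian is nonzero only where that line meets $\partial U$ transversally, and by convexity there are at most two such points. The area formula gives (14).

*The $C^{1,\gamma}$ case.* It suffices to work near a point $t_0\in\partial U\cap\mathbb R$. If $\langle\nu(t_0),1\rangle\ne0$, then $\partial U$ is locally a graph over $\operatorname{Im}y\in\mathbb R^m$. There $\beta^{-n}$ is locally integrable.

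Otherwise, choose orthonormal coordinates $(t,u,u')\in\mathbb R\times\mathbb R^n\times\mathbb R$, with $t$ the real part and $\nu(t_0)$ the last direction. Locally $\partial U$ is a graph $u'=\varphi(t,u)$, for $|u|<\delta$ and $t$ in an interval $T\ni t_0$. Put $g(t)=\varphi(t,0)$. Then $g(t_0)=g'(t_0)=0$, and we may assume $|g|<1$. On the graph,

$$\beta\ge c\,(|u|+|g|),\qquad |\langle\nu,1\rangle|\le|\varphi_t|\le|g'|+C|u|^\gamma,$$

$$\beta\,|\langle\nu,J\rangle|\le|\varphi-u\cdot\nabla_u\varphi|\le|g|+C|u|^{1+\gamma}.$$

Thus $|\nu_\parallel|\le|g'|+|g|/\beta+C|u|^\gamma$. Integrating over $u\in\mathbb R^n$ gives

$$\int_{|u|<\delta}\beta^{-n}|\nu_\parallel|\,du\le C\Big(1+|g'(t)|\log\frac1{|g(t)|}\Big),$$

where the product is read as $0$ when $g'(t)=0$.

Let $T_k$ be the components of $\{t\in T:g'(t)\ne0\}$. Each has an endpoint at which $g'=0$. So $g$ is monotone on $T_k$ and $|g(T_k)|\le C|T_k|^{1+\gamma}$. By Hölder's inequality,

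$$\int_{T_k}|g'|\log\frac1{|g|}\,dt=\int_{g(T_k)}\log\frac1{|\sigma|}\,d\sigma\le C\,|g(T_k)|^{1/(1+\gamma)}\le C'|T_k| .$$

Summing over $k$ proves (14).

### The limit of $\omega_\varepsilon$ in (i)

Let $t\in\partial U\cap\mathbb R$. If $U$ is convex, then $\mathbf 1_U(t+\sigma J)$ is monotone in $\sigma>0$, so $\omega_\varepsilon(t)$ converges.

If $\partial U$ is $C^1$, then for almost every $J$ we have $\mathbf 1_U(t+\sigma J)\to\mathbf 1_{\{\langle J,\nu(t)\rangle<0\}}$ as $\sigma\to0$. The points with $\langle\nu(t),1\rangle\ne0$ are isolated in $\partial U\cap\mathbb R$, hence countable. At every other point $\nu(t)\in\mathbb S$, and symmetry about $\nu(t)$ gives $\omega_\varepsilon(t)\to\kappa_m\nu(t)$.

### Proof of (ii)

By Tonelli's theorem, the function $q\mapsto\int_{\partial U}|\operatorname{Im}(y+q)|^{-n}\,dS(y)$ is locally integrable on $M$. It is therefore finite almost everywhere. Since $\partial U$ has volume zero, Fubini's theorem shows that $(\partial U+q)\cap\mathbb R$ has length zero for almost every $q$.

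This completes the proofs of Theorems 2 and 1. $\square$

## 5. Proof of Theorem 3

Let $L$ be a universal kernel at $x=a+bI$, where $b>0$, and put $z=a+ib$. If $U$ is a bounded Lipschitz open set with $\overline U\cap(\mathbb R\cup\{x\})=\emptyset$, then

$$\int_{\partial U}L(y;\nu)f(y)\,dS=0 \tag{15}$$

for every polynomial $f$. To see this, apply the definition to a small ball $B$ about $x$ and to $U\cup B$, and subtract.

We use two classical theorems [13, Chapter III]. A bounded holomorphic function on a half-disc has nontangential limits almost everywhere on the diameter (Fatou). A holomorphic function on a half-disc with nontangential limit $0$ on a subset of the diameter of positive length vanishes identically (Luzin–Privalov).

**(a)** Fix a unit vector $v\in V$. Let $\mathbb C^+$ be the upper half-plane. For $w=\alpha+i\beta\in\mathbb C^+\setminus\{z\}$ and $\mu\in\mathbb C$, put

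$$\ell(w;\mu)=\beta^n\int_{\mathbb S}\Big(\langle L(w_J;\mu_J)v,v\rangle-i\langle L(w_J;\mu_J)Jv,v\rangle\Big)dJ .$$

This is real-linear in $\mu$, so $\ell(w;\mu)=A(w)\mu+\tilde A(w)\bar\mu$ with continuous $A$ and $\tilde A$.

Let $D\Subset\mathbb C^+$ be a disc with $z\notin\partial D$ and outer normal $\mu$. Let $U=\{w_J:w\in D,\ J\in\mathbb S\}$. Every complex polynomial $p$ is a uniform limit on $\overline D$ of polynomials with real coefficients. This follows by applying Runge's theorem on the union of $\overline D$ and its mirror image, and then symmetrizing.

Hence the reproducing property and (15) hold on $U$ for $f(w_J)=p(w)_Jv$. Take the inner product with $v$. Since $\langle Iv,v\rangle=0$, this gives the real part of the identity

$$\int_{\partial D}\ell(w;\mu)\,p(w)\,|dw|=\mathbf 1_D(z)\,p(z).$$

Replacing $p$ by $ip$ gives its imaginary part.

Let $D$ have centre $w_0\ne z$ and small radius $\rho$, and take $p=w-w_0$. The identity becomes $2\pi\rho^2\tilde A(w_0)+o(\rho^2)=0$. Thus $\tilde A=0$.

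Taking $p=1$ now gives $\int_{\partial D}A\,dw=i\,\mathbf 1_D(z)$. By Morera's theorem for circles, $A$ is holomorphic on $\mathbb C^+\setminus\{z\}$. It is not identically zero, since its integral around $z$ is $i$.

If $\beta^n\|L(y;\cdot)\|\to0$ as $y\to t$, then $A(w)\to0$ as $w\to t$. By the Luzin–Privalov theorem, the set of such $t$ has length zero.

**(b)** Suppose $\beta^nL$ is bounded for $\alpha$ in an open interval $T_0$ and $0<\beta<2\delta$, where $2\delta<b$. For an open interval $T\Subset T_0$ and an open cap $\Sigma\subset\mathbb S$ smaller than a hemisphere, the set

$$U=\{t+\beta J:\ t\in T,\ 0<\beta<\delta,\ J\in\Sigma\}$$

is convex, and $x\notin\overline U$.

Apply (15) to constant functions on $U\cap\{\beta>\varepsilon\lambda\}$, and integrate against $\psi'(\lambda)\,d\lambda$. For small $\varepsilon$ this gives

$$\int_{\partial U}\psi_\varepsilon L(y;\nu)\,dS=\int_{T\times\Sigma}L_\varepsilon\,dt\,dJ,\qquad L_\varepsilon(t,J):=\int_1^2\psi'(\lambda)(\varepsilon\lambda)^nL(t+\varepsilon\lambda J;J)\,d\lambda .$$

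Suppose the left side tends to $0$ for all $T$ and $\Sigma$. The functions $L_\varepsilon$ are uniformly bounded. Every weak-$*$ limit point has integral zero on all sets $T\times\Sigma$, and so vanishes. Hence $L_\varepsilon\to0$ weak-$*$ in $L^\infty(T_0\times\mathbb S)$.

Since $\ell(w;i)=iA(w)$, it follows that

$$\int_1^2\psi'(\lambda)A(t+i\varepsilon\lambda)\,d\lambda\to0\quad\text{weak-}*\text{ in }L^\infty(T_0).$$

The function $A$ is bounded near $T_0$. By Fatou's theorem and dominated convergence, its nontangential limits vanish almost everywhere on $T_0$. This contradicts the Luzin–Privalov theorem, since $A\not\equiv0$.

**(c)** On the sphere $a+b\mathbb S$, a slice function has the form $g(a+bI')=v_1+I'v_2$. Let $U=B_{b/2}(x)$. Choose distinct points $x_k=a+bI_k\notin\overline U$, $k=1,2$. Every slice function satisfies

$$g(x)=g(x_1)+(I-I_1)(I_2-I_1)^{-1}\big(g(x_2)-g(x_1)\big).$$

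Apply this to $g(x')=L_{x'}(y;\nu)v$ with $v\ne0$, and integrate over $y\in\partial U$. The excluded set $\partial U\cap(a+b\mathbb S)$ has measure zero. The left side integrates to $v$. The right side integrates to $0$ by (15). This is a contradiction.

**(d)** Let $m=2$. Fix a nonreal point $y_0=\alpha_0+\beta_0J_0\ne x$ and a unit vector $u\perp\mathbb C_{J_0}$. For $v\in V$, consider the polynomial

$$f(y)=\big((y-\alpha_0)^3+3\beta_0^2(y-\alpha_0)\big)v-2\beta_0^3J_0v .$$

It vanishes at $y_0$. Its derivatives there in the directions $1,J_0,u$ are $0,\ 0,\ 2\beta_0^2uv$. So (15) on $B_r(y_0)$ gives

$$0=2\beta_0^2\,|B_r|\,L(y_0;u)\,uv+o(r^3).$$

As $v$ is arbitrary, $L(y_0;u)=0$. Thus $L(y;\nu)=L(y;\nu_\parallel)$ everywhere.

Now take $U=\{w_J:|w-z|<b/2,\ |J-I|<\delta\}$, which contains $x$. On its two flat faces $\nu_\parallel=0$, so they contribute nothing. The rest of $\partial U$ has area $O(\delta)$ and lies in a fixed compact set on which $L$ is continuous. For a constant $f=v\ne0$ we obtain $v=O(\delta)$, a contradiction as $\delta\to0$. $\square$

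## 6. Consequences

Let $m\ge3$. The first consequence is a mean value formula at an arbitrary centre. Unlike the formula of [16], it does not involve the spherical derivative.

**Corollary 9.** *If $f\in\mathcal A(B_r(x))$, then*

$$f(x)=\frac{c_m}{r^{2m-1}}\int_{\partial B_r(x)}\frac{|\Delta|^{m-3}\,(\bar y-\bar x)\,\Delta\,(\bar y-x_\parallel)}{|\operatorname{Im}y|^{m-1}}\,f(y)\,dS(y).$$

*Proof.* After a real translation we may assume $a=0$. Write $x_\parallel=qJ$ with $q\in\mathbb R$, so that $r^2=|y|^2+b^2-2\beta q$. With $\nu=(y-x)/r$, the last factor of (5), multiplied by $r$, is

$$(\bar y^2+b^2)(y-qJ)-2\beta J(b^2-q^2).$$

Using $y=\bar y+2\beta J$, this simplifies to $r^2(\bar y-qJ)$. Now apply Theorem 2. $\square$

If the kernel may depend on the domain, its singularity can be removed at transversal crossings of the real axis. This gives an unweighted estimate.

**Corollary 10.** *Let $U$ be bounded with $C^1$ boundary transversal to $\mathbb R$. For each compact $Q\subset U$ there is a constant $C$ such that*

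$$\sup_Q|f|\le C\int_{\partial U}|f|\,dS\qquad\text{for all }f\in\mathcal A(U).$$

*Proof.* Let $t_1,\dots,t_k$ be the points of $\partial U\cap\mathbb R$, and put $p(y)=\prod_j(y-t_j)^{n}$. Then $pf\in\mathcal A(U)$, and $p(x)$ is invertible for $x\in U$. By transversality, $|p(y)|\le C\beta^n$ on $\partial U$. By (10), the function $p(x)^{-1}K(x,y;\nu)p(y)$ is therefore bounded for $x\in Q$ and $y\in\partial U\setminus\mathbb R$. Theorem 2 applied to $pf$ gives

$$f(x)=\int_{\partial U}p(x)^{-1}K(x,y;\nu)\,p(y)f(y)\,dS,$$

and the estimate follows. $\square$

**Corollary 11 (Cauchy–Pompeiu formula).** *Let $U$ and $x$ be as in Theorem 2, and let $f$ be any $V$-valued $C^1$ function near $\overline U$. Then the limit in (6) exists and equals*

$$\mathbf 1_U(x)f(x)+\int_U\sum_{\mu=0}^mK(x,y;e_\mu)\,\partial_{y_\mu}f(y)\,dy .$$

*Proof.* By Lemma 6, equation (13) holds with the additional term $\int_U\psi_\varepsilon\eta\sum_\mu K(e_\mu)\partial_{y_\mu}f\,dy$. By (10),

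$$\|K(e_\mu)\|\le C\big(|y-x|^{-m}+|y-x|^{-1}\beta^{-n}\big),$$

which is locally integrable in $M$. So the additional term converges as $\varepsilon\to0$ and then $r\to0$. The rest of the proof of (6) is unchanged. $\square$
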